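\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TeV}{\text{ TeV}}

\begin{document}

\title{Accelerated Unification without Replication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a four dimensional supersymmetric gauge theory that keeps
the MSSM prediction for $\alpha_3$ while lowering the unification
scale as far as the TeV range. It adds one $Sp(4)$ gauge group and 22
chiral superfields, whatever the scale. An accidental symmetry cancels
the holomorphic threshold corrections of the new fields for all values
of their masses and couplings. The two-loop gauge corrections to
$\alpha_3$ stay within $2\%$ of the MSSM result, uniformly in the
unification scale. A second model, with a semisimple gauge group, gives
the MSSM relation at tree level with no running at all.
\end{abstract}

\maketitle

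The measured gauge couplings obey a relation that the minimal
supersymmetric standard model (MSSM) explains by
unification~\cite{GQW,DG,DRW}. Write $x_a=2\pi/\alpha_a$, with
hypercharge in the $SU(5)$ normalization. If the couplings meet at
$M_G$, their one-loop values at the superpartner scale $v$ are
\begin{equation}
  \label{eq:mssm}
  x_a(v)=x_G+b_a\log(M_G/v),\qquad b_a=(\tfrac{33}{5},1,-3).
\end{equation}
Eliminating $x_G$ and $M_G$ leaves one prediction,
\begin{equation}
  \label{eq:D}
  D\equiv 5x_1-12x_2+7x_3=0 .
\end{equation}
For $v=1\TeV$ the values $x_a=(360,192,72)$, which correspond to
$\log(M_G/v)=30$, match the data to about $2\%$. We use them in all
numerical estimates. The effect of a multiplet $r$ on the prediction is
measured by a combination of its Dynkin indices,
\begin{equation}
  \label{eq:t}
  t_r=5T_1(r)-12T_2(r)+7T_3(r).
\end{equation}
When it is integrated out at a scale $M$, a multiplet of mass $m$ adds
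$t_r\log(M/m)$ to $D$ if it is chiral, and $-2t_r\log(M/m)$ if it is a
massive vector multiplet.

Arkani-Hamed, Cohen and Georgi~\cite{ACG} showed that \eqref{eq:D} does
not require a desert. If $N$ copies of the MSSM gauge and Higgs sector
are broken to the diagonal at a scale $M$, each copy can unify at
$M_U=M(M_G/M)^{1/N}$. The price, as they noted, is a threshold
correction proportional to $N$. For example $M=10\TeV$ and
$M_U=100\TeV$ require $N=12$. Each of the eleven heavy pairs of Higgs
doublets has $t=-9$, and a common factor of two in their masses moves
the predicted $x_3$ by about $10$, out of $x_3(M_Z)\simeq53$. The
couplings of the copies also grow with $N$. For these reasons the
detailed study in~\cite{MPW} concentrates on $N=2$.

We show that this price need not be paid. A single extra gauge group,
which is not a copy of the standard model, replaces any number of
replicas. Its coupling takes over the role of $N$, and the masses of the
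new particles cancel out of the matching condition for $D$.

Suppose that the standard model group lies diagonally in
$G=SU(3)\times SU(2)\times U(1)$, with couplings $x'_a$, and in a simple
group with coupling $x_B$ and embedding indices $k_a$. Tree level
matching gives
\begin{equation}
  \label{eq:match}
  x_a=x'_a+k_a x_B .
\end{equation}
The second group drops out of $D$, for any $x_B$, if
\begin{equation}
  \label{eq:k}
  5k_1-12k_2+7k_3=0 .
\end{equation}
The familiar solution is $SU(5)$, with $k_a=(1,1,1)$, and it leaves the
unification scale alone. Another solution is $Sp(4)$, with the
fundamental representation decomposing as
\begin{equation}
  \label{eq:four}
  \mathbf 4=(1,\mathbf 2)_{+1}+(1,\mathbf 2)_{-1}.
\end{equation}
Its indices are
\begin{equation}
  \label{eq:kb}
  k_a=2T_a(\mathbf 4)=(\tfrac{24}{5},2,0)=\tfrac12(b_a+3).
\end{equation}
Up to a universal shift, the last term in \eqref{eq:match} is therefore
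the same as $x_B/2$ $e$-folds of MSSM running. A coupling
$\alpha_B\simeq0.1$ stands in for the entire desert. No smaller simple
group does this with rational charges. In $SU(2)$ there is no room for
both isospin and hypercharge, and in $SU(3)$ the decomposition
$\mathbf 3=\mathbf 2_y+1_{-2y}$ satisfies \eqref{eq:k} only for
$y^2=1/3$.

Our model is the two-site moose of figure~\ref{fig:moose}.

\begin{figure}[htbp]
  \centering
  \begin{picture}(200,62)
    \thicklines
    \put(40,38){\circle{40}}
    \put(40,38){\makebox(0,0){$G$}}
    \put(40,6){\makebox(0,0){MSSM fields}}
    \put(160,38){\circle{40}}
    \put(160,38){\makebox(0,0){$Sp(4)$}}
    \put(160,6){\makebox(0,0){$X$}}
    \put(60,38){\line(1,0){80}}
    \put(100,47){\makebox(0,0){$\Phi_\pm$}}
  \end{picture}
  \caption{The two-site model}
  \label{fig:moose}
\end{figure}

All MSSM fields live on the left site. We assume that its three
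couplings take a common value $\alpha_U$ at $M_U$, which is the
assumption made for each of the $N$ sites in~\cite{ACG}. The new chiral
superfields are a link $\Phi_\pm\sim[(1,\mathbf 2)_{\pm1},\mathbf 4]$, a
field $X$ in the $\mathbf 5$ of $Sp(4)$, and a singlet $S$. There are no
local anomalies because $\Phi_+$ and $\Phi_-$ are conjugate. There are
no global anomalies because the numbers of new doublets and of
$\mathbf 4$'s are even.

Stack $\Phi_+$ on top of $\Phi_-$ to form a $4\times4$ matrix $\Phi$,
and define
\begin{equation}
  J=\begin{pmatrix}0&\epsilon\\ \epsilon&0\end{pmatrix},\qquad
  \tilde A=J^{-1}A^TJ ,
\end{equation}
where $\epsilon=i\sigma_2$. The group $Sp(4)$ consists of the unitary
matrices with $\tilde VV=1$. A general matrix splits into a
$\mathbf{10}$ with $\tilde A=-A$, a traceless $\mathbf 5$ with
$\tilde A=A$, and a multiple of the identity. The gauge transformations
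are
\begin{equation}
  \label{eq:gauge}
  \Phi\to U\Phi V^{-1},\quad X\to VXV^{-1},\quad
  U=\begin{pmatrix}e^{i\theta}u&0\\0&e^{-i\theta}u\end{pmatrix},
\end{equation}
with $u\in SU(2)$. Note that $\tilde UU=1$ as well.

Gauge invariance leaves few renormalizable couplings. Odd powers of
$\Phi$ are forbidden by the center of $Sp(4)$, and $\tr X^3$ vanishes
identically. The $Sp(4)$ invariant bilinears in $\Phi$ transform as
$(1,\mathbf 3)_0$, $(1,1)_{\pm2}$ and $(1,1)_0$, so none of them couples
to a single MSSM field. The only $G$ invariant bilinear is
$\Phi_+^T\epsilon\Phi_-$. Its $\mathbf{10}$ has nothing to couple to,
and its $\mathbf 5$ and singlet make up $\tilde\Phi\Phi$. The most
general renormalizable superpotential for the new fields is thus
\begin{multline}
  \label{eq:W}
  W=\lambda\tr X\tilde\Phi\Phi+\kappa S\tr\tilde\Phi\Phi\\
  +(m_X+\eta S)\tr X^2+w(S),
\end{multline}
where $w$ is a cubic polynomial and a mass term for $\Phi$ has been
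removed by shifting $S$. The one allowed coupling to the MSSM,
$SH_uH_d$, changes neither the vacuum nor the heavy masses below.

Since $W$ contains $\Phi$ only through $\tilde\Phi\Phi$, it is invariant
under \eqref{eq:gauge} for \emph{every} $U$ with $\tilde UU=1$. The new
sector has an accidental global $Sp(4)$ symmetry, broken only by the
gauge interactions of $G$. We have not imposed any relation among the
couplings to obtain it.

Take $\lambda$, $\kappa$ and $w'(0)$ nonzero. At $X=S=0$ the $F$-terms
vanish if
\begin{equation}
  \tilde\Phi\Phi=f^2\,\mathbf 1,\qquad f^2=-w'(0)/4\kappa .
\end{equation}
This says that $\Phi/f$ belongs to the complexification of $Sp(4)$, so
the solutions form a single complex gauge orbit. The $D$-terms vanish at
its point $\Phi=f\mathbf 1$. The unbroken gauge transformations have
$V=U$. They form the standard model group, embedded in $Sp(4)$ as in
\eqref{eq:four}.

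Now write $\Phi=(f+\sigma)\mathbf 1+\phi+\pi$, with $\phi$ in the
$\mathbf 5$ and $\pi$ in the $\mathbf{10}$. The ten broken gauge
multiplets eat $\pi$. The remaining fields have the mass terms
\begin{equation}
  \label{eq:W2}
  2\lambda f\tr X\phi+m_X\tr X^2+8\kappa fS\sigma+\tfrac12w''(0)S^2 ,
\end{equation}
which are nonsingular for any $m_X$ and $w''(0)$. The low energy theory
is exactly the MSSM. Apart from two singlets, the heavy states are one
vector $\mathbf{10}$ and two chiral $\mathbf 5$'s, where
\begin{equation}
  \label{eq:heavy}
  \begin{split}
  \mathbf{10}&=(1,\mathbf 3)_0+(1,1)_0+(1,\mathbf 3)_{\pm2},\\
  \mathbf 5&=(1,\mathbf 3)_0+(1,1)_{\pm2}.
  \end{split}
\end{equation}
All of them have integer electric charge. We call their mass scale $M$,
with $v\le M\le M_U$.

Above $M$ the link adds $2k_a$ to the $\beta$-function coefficients of
$G$, making them $b'_a=(\frac{81}{5},5,-3)$. Running down from $M_U$ and
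using \eqref{eq:match}, we find
\begin{equation}
  x_a(v)=x_U+b_a\log\frac{M_U}{v}
  +k_a\left[2\log\frac{M_U}{M}+x_B(M)\right].
\end{equation}
By \eqref{eq:kb} this has precisely the form \eqref{eq:mssm}, with
\begin{equation}
  \label{eq:MU}
  M_U=\sqrt{MM_G}\;e^{-\pi/2\alpha_B(M)} .
\end{equation}
For $M=10\TeV$, unification at $1000$, $100$ and $30\TeV$ takes
$\alpha_B(M)=0.17$, $0.14$ and $0.12$.

The theory is weakly coupled all the way to $M_U$. Since
$b'_1>b'_2>b'_3$, the largest coupling in $G$ is that of color, which
runs as in the MSSM and never exceeds $\alpha_3(v)\simeq0.09$. The
$Sp(4)$ coupling is asymptotically free, with coefficient $-9+2+1=-6$.
The Yukawa couplings in \eqref{eq:W} may be chosen small. In contrast
with replication, a lower $M_U$ requires a \emph{weaker} coupling.

The link of this model does not fit into a representation of $SU(5)$.
The mechanism itself is compatible with $SU(5)$, and a second model
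shows that it can even dispense with the boundary condition at $M_U$.
The gauge group is $SU(5)\times SU(2)_1\times\dots\times SU(2)_5$. A
$Z_5$ symmetry permutes the $SU(2)$'s cyclically and gives them a common
coupling $g_W$. For each $j$ mod $5$ we introduce a link
$F_j\sim(\mathbf 5,\mathbf 2_j,\mathbf 2_{j+1})$ and its conjugate
$\bar F_j$, a bidoublet $h_j\sim(\mathbf 2_j,\mathbf 2_{j+1})$, triplets
$A_j$ of $SU(2)_j$ and $A'_j$ of $SU(2)_{j+1}$, and a singlet $S_j$. We
choose
\begin{multline}
  W=\sum_j\Big[\bar F_j(m+\lambda A_j+\lambda A'_j)F_j
  +\tfrac12m_T(A_j^2+A_j'^2)\\
  +(m_h+\kappa S_j)\det h_j+\tfrac12m_SS_j^2\Big],
\end{multline}
where $A=A^a\sigma^a$, $A^2=A^aA^a$, and all parameters are positive.

The $F$- and $D$-terms vanish in the following vacuum. For $j=2,3,4$
take $S_j=-m_h/\kappa$ and $h_j=v_h\mathbf 1$, with
$v_h^2=m_hm_S/\kappa^2$. This breaks the last four $SU(2)$'s to their
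diagonal $SU(2)_R$. Take $A'_1=(m/\lambda)\sigma^3$, so that the
$T_{3R}=-\frac12$ half of $F_1$ has no mass term. Give that half, and
its conjugate in $\bar F_1$, the vev $f\mathbf 1_2$ joining the doublet
in the $\mathbf 5$ to $\mathbf 2_1$, with $f^2=mm_T/2\lambda^2$. All
other vevs are zero. The unbroken group is the standard model, with weak
isospin diagonal in $SU(5)\times SU(2)_1$ and $Y=Y_5+T_{3R}$. Hence
\begin{equation}
  x_3=x_5,\qquad x_2=x_5+x_W,\qquad x_1=x_5+\tfrac{12}{5}x_W ,
\end{equation}
and $D=0$ at tree level, whatever the breaking scale.

No exotic field stays light. The traceless parts of $h_{2,3,4}$ are
eaten, and their traces pair with $S_{2,3,4}$. In the $T_{3R}=-\frac12$
half of $F_1$ and its conjugate, the colored fields, one
$(1,\mathbf 3)_0$ and one singlet are eaten. The other triplet and
singlet pair with $A_1$ and the neutral part of $A'_1$. The other half
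of $F_1$ has mass $2m$, but its $(1,1)_{\pm1}$ mixes with $A'_1$ through
a matrix of determinant $2mm_T-4\lambda^2f^2=0$, and the zero mode is
eaten. This accounts for all $27$ broken generators. Every other field
has a bare mass.

The generations are three copies of $\mathbf{10}+\mathbf{\bar 5}$. For
the Higgs doublets we add $H+\bar H\sim\mathbf 5+\mathbf{\bar 5}$ and a
second ring of bidoublets $h'_j$, without vevs, and the terms
\begin{equation}
  m_H\bar HH+\sum_j\left[m'\det h'_j
  +y\,(\bar HF_j+H\bar F_j)h'_j\right].
\end{equation}
Tuning $y$ so that the doublet mass matrix of $H$ and $h'_1$ has zero
determinant leaves one light pair, much as in minimal
$SU(5)$~\cite{DG}. The $\beta$-function coefficients are $12$ for
$SU(5)$ and $22$ for each $SU(2)$. For a breaking scale near $10\TeV$
the one-loop Landau poles lie about two decades higher.

We turn to the corrections to $D=0$, beginning with the two-site model.
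We use the following result~\cite{SV,AHM}. Let $Z_r$ be the coefficient
of the kinetic term of a light chiral field $r$, with $Z_r=1$ at $M_U$,
and let $C_a=(0,2,3)$ be the adjoint Casimirs. Then
\begin{equation}
  \label{eq:hol}
  \hat x_a=x_a+C_a\log\alpha_a+\sum_rT_a(r)\log Z_r
\end{equation}
is, up to a constant, the real part of a holomorphic coupling. In
perturbation theory that coupling runs and is matched at one loop only.
This holds to all orders in the NSVZ scheme, which agrees with
$\overline{\text{DR}}$ for two-loop running and one-loop matching.

It follows that the contribution of the new sector to $\hat x_a$ does
not depend on the couplings of $G$. We may compute it with the gauge
fields of $G$ treated as a background. The accidental symmetry is then
exact, and the vacuum preserves a diagonal $Sp(4)$, to a subgroup of
which the background couples. A simple algebra has only one invariant
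quadratic form up to scale, so the induced kinetic terms are
proportional to $k_a$. At any scale $\mu$ between $v$ and the heavy
masses,
\begin{equation}
  \label{eq:exact0}
  \hat x_a(\mu)=x_U+C_a\log\alpha_U+b_a\log\frac{M_U}{\mu}+k_aK ,
\end{equation}
with the same $K$ for all $a$. Explicitly, $T_a(\mathbf{10})=3k_a$ and
$T_a(\mathbf 5)=k_a$, and the determinant of the $X$--$\phi$ mass matrix
in \eqref{eq:W2} is proportional to $(\lambda f)^2$. Up to a constant,
\begin{equation}
  K=\hat x_B(M_U)-6\log\left|\frac{M_U}{f}\right|
  +2\log\left|\frac{M_U}{\lambda f}\right| .
\end{equation}

Now form the combination \eqref{eq:D}. The terms $x_U$, $b_a$ and $k_a$
all drop out, leaving
\begin{equation}
  \label{eq:exact}
  D(\mu)=24\log\frac{\alpha_2(\mu)}{\alpha_U}
  -21\log\frac{\alpha_3(\mu)}{\alpha_U}
  -\sum_{r\in\text{MSSM}}t_r\log Z_r .
\end{equation}
This is our main result. It is the same all-orders formula that holds in
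the MSSM with a desert. The parameters of the new sector enter only
through $\alpha_U$ and the wave function factors of the MSSM fields.
Their masses need not be degenerate, or even comparable.

Equation~\eqref{eq:exact} can be checked directly at one loop. The
vector multiplets $(1,\mathbf 3)_0$ and $(1,\mathbf 3)_{\pm2}$ have
$t=-24$ and $t=+24$, and squared masses
\begin{equation}
  \label{eq:masses}
  M_0^2=(g_B^2+2g_2'^2)|f|^2,\qquad M_\pm^2=g_B^2|f|^2 .
\end{equation}
By \eqref{eq:match} they add
$-24\log(M_0^2/M_\pm^2)=24\log(\alpha_2/\alpha'_2)$ to $D$. Each chiral
$\mathbf 5$ is degenerate and has $t=0$. The whole threshold is
therefore just the term that turns $\alpha'_2$ into $\alpha_2$ in the
first logarithm of \eqref{eq:exact}.

It remains to bound the dependence of \eqref{eq:exact} on $M_U$. We do
so at two loops, with the heavy states at a common scale $M$. The gauge
interactions give
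\begin{equation}
  \log Z_r(v)=-2\sum_a C_a(r)\int_v^{M_U}\frac{d\mu}{\mu}\frac1{x_a},
\end{equation}
where $C_a(r)$ is the quadratic Casimir and $x_a$ stands for $x'_a$
above $M$. For $(Q,u^c,d^c,L,e^c,H_{u,d})$ we have
$t_r=(-\frac{21}2,\frac{15}2,\frac92,-\frac92,3,-\frac92)$, so that
$\sum_rt_rC_a(r)=(\frac{42}5,-\frac{81}2,6)$. Color has no threshold at
$M$, and so $\log(\alpha_3(v)/\alpha_U)=3\int d\log\mu/x_3$. Then
\eqref{eq:exact} becomes
\begin{align}
  D(v)&=24\log\frac{\alpha_2(v)}{\alpha_3(v)}+I,\\
  I&=\int_v^{M_U}\frac{d\mu}{\mu}
  \left(\frac{84}{5x_1}-\frac{81}{x_2}+\frac{21}{x_3}\right).
\end{align}
The first term is fixed by low energy data. In $I$ we may use one-loop
couplings.

Let $s=\log(M_U/v)$, which is at most $30$ by \eqref{eq:MU}. At every
scale in the integral $x_1\ge x_2\ge x_3\ge72$ and $x_U\le x_2\le192$,
with $x_U=72+3s$. In particular $x_2\le\frac83x_3$, and the integrand is
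at most $(\frac{84}5-81+56)/x_2<0$. It is also at least
$(21-81)/x_2\ge-60/x_U$. Hence for all $M$ and $M_U$
\begin{equation}
  \label{eq:bound}
  0\ge I\ge-\frac{60s}{72+3s}\ge-\frac{100}{9} .
\end{equation}
The MSSM value lies near the middle of this range:
\begin{equation}
  I_{\text{MSSM}}=\tfrac{28}{11}\log\tfrac{20}{9}
  -81\log\tfrac{32}{27}+7\log\tfrac94\simeq-6.05 .
\end{equation}
At fixed $\alpha_1$ and $\alpha_2$ the two predictions differ by
$\delta x_3=(I-I_{\text{MSSM}})/7$, and therefore
\begin{equation}
  \label{eq:final}
  \left|\frac{\delta\alpha_3}{\alpha_3}\right|_{M_Z}
  <\frac{6.1}{7\times53}<1.7\% ,
\end{equation}
however low the unification scale. For $M=10\TeV$ and $M_U=100\TeV$ we
find $I\simeq-1.3$, and $\alpha_3$ is $1.3\%$ below its MSSM value.

The top Yukawa coupling adds $(9/8\pi^2)\int y_t^2\,d\log\mu$ to $D$ in
both theories. For $y_t\le1$ this lies between $0$ and $3.5$, which is
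less than $1\%$ in $\alpha_3$. We have neglected the other Yukawa
couplings of the MSSM fields. Superpartner thresholds are the same as in
the MSSM, up to powers of $v/M$. We have not included corrections from
the unspecified physics at $M_U$, among them operators suppressed by
$M/M_U$. These arise for one site rather than $N$.

The second model has no accidental symmetry, and its thresholds do not
cancel. Its charged heavy spectrum is listed in table~\ref{tab:spec}.
Adding the logarithms gives the one-loop result
\begin{equation}
  \label{eq:D2}
  D(M)=24\log\frac{\alpha_2}{\alpha_3}
  +3\log\frac{2^{24}g_3^2\,(m_h^2m_S/\kappa^2)^6}
  {(m^2m_T/\lambda^2)^5\,m_\perp^3},
\end{equation}
where $1/m_\perp=1/m_H+1/m'$. The last term depends on ratios of masses
with fixed coefficients, so it too does not grow as the scale is
lowered. The coefficients are large, however, and the two-site model is
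much the more precise of the two.

\begin{table}[htbp]
\centering
\begin{tabular}{lrl}
\hline\hline
multiplets & $\sum t$ & mass\\
\hline
$F_j,\bar F_j$ $(j\ne1)$ & $90$ & $m$\\
$(\mathbf 3,\mathbf 2)_{1/6}+(1,\mathbf 3)_1+$ c.c. & $-51$ & $2m$\\
$(1,1)_{\pm1}$ & $6$ & $2m+m_T$\\
two $(1,\mathbf 3)_0$ & $-48$ & $(2mm_T)^{1/2}$\\
$A_j,A'_j$ $(j\ne1)$ & $18$ & $m_T$\\
$h_1,h_5$ & $-18$ & $m_h$\\
$h'_j$ $(j\ne1)$ & $9$ & $m'$\\
color triplet Higgs & $9$ & $m_H$\\
heavy Higgs doublets & $-9$ & $m_H+m'$\\
\hline
$(\mathbf 3,\mathbf 2)_{-5/6}+$ c.c. & $3$ & $g_5f$\\
$(1,\mathbf 3)_0$ & $-24$ & $(2g_5^2+2g_W^2)^{1/2}f$\\
four $(1,1)_{\pm1}$ & $24$ &
  $g_W[m(2m+m_T)v_h^6/\lambda^2]^{1/8}$\\
\hline\hline
\end{tabular}
\caption{Chiral (above) and vector (below) multiplets of the second
model. Where masses differ within a row, their geometric mean is given.}
\label{tab:spec}
\end{table}

Any low unification scale raises the question of proton decay. In the
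two-site model the new fields are colorless and conserve baryon number,
so the question is left to the physics that sets the boundary condition
at $M_U$. That physics cannot be an ordinary $SU(5)$, because of the
link. It could be a low string scale, or an orbifold GUT with our fields
on the brane where only the standard model group acts~\cite{HN}. In four
dimensions one can add an $SU(5)$ site and require only that $G$ be
strongly coupled~\cite{Weiner}. The last two options keep quarks and
leptons out of unified multiplets. Each option has thresholds of its
own, which we have not computed. In the second model the $SU(5)$ gauge
bosons do mediate proton decay. At a low scale that model needs a
further mechanism, such as the one in~\cite{FG}, and we have not
constructed it.

There are several other ways to keep \eqref{eq:D} without a desert. One
is to speed up the running, with replicas~\cite{ACG,CFP,MPW}, with
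Kaluza-Klein towers~\cite{DDG,Kakushadze}, or with vector-like
matter~\cite{BGK}. The condition $\sum t_r=0$ on extra matter is that of
Martin and Ramond~\cite{MR}, and the ``magic'' sets that obey it are
studied in~\cite{CFRZ}. In all these cases a lower scale calls for a
larger total index, and the prediction relies on equal masses for
different members of the set. Here the index is fixed, and the needed
degeneracy follows from gauge invariance and renormalizability. A second
way is to shift the couplings with a modulus that cancels anomalies, as
proposed by Ib\'a\~nez~\cite{Ibanez} and developed by Nomura and
Poland~\cite{NP}. This is the closest in spirit to \eqref{eq:kb}. It is
an effective theory with nonrenormalizable couplings, in which the
nonuniversal corrections cannot be calculated. Our shift comes from a
renormalizable Higgs mechanism, and its corrections are given by
\eqref{eq:exact}.

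We have also borrowed several ideas. That a weakly coupled site can
dictate the ratios of the low energy couplings is due to
Weiner~\cite{Weiner} and to Dimopoulos and Kaplan~\cite{DK}. The latter
use $SU(3)$ to obtain $\sin^2\theta_W=1/4$, which differs from
\eqref{eq:D} and works only at one scale. The use of holomorphy for
thresholds follows~\cite{Shifman,MPW}, and the protection of unification
by a global symmetry of a new sector appears in~\cite{ACS}. Link
superpotentials like \eqref{eq:W} appear in~\cite{CKSS}. The second
model takes its identical $SU(2)$ factors from petite
unification~\cite{HBB} and its $SU(5)$ breaking from product group
models~\cite{IW}. To our knowledge the $Sp(4)$ site, the cancellation
leading to \eqref{eq:exact}, and the uniform bound \eqref{eq:final} are
new.

The two-site model has a small and distinctive spectrum. The neutral
hypercharge triplet of vector bosons couples to left-handed quarks and
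leptons with strength $(g_2'^2-g_2^2)^{1/2}$. The other triplet has
electric charges $1$, $2$ and $3$. The lightest state of hypercharge two
can decay to a pair of leptons through the operator
$\Phi_-\Phi_-e^ce^c/M_U$. At leading order \eqref{eq:masses} gives
$x'_2=x_2M_\pm^2/M_0^2$, while the running above $M$ gives
$x'_2-x_3=8\log(M_U/M)$. Measuring the masses of the two triplets would
therefore tell us the unification scale.

\end{document}
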